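\documentclass[12pt,a4paper]{amsproc}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\End}{End}

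\title[All symmetries of the transfer operator for $\Gamma_0(N)$]{All symmetries of the transfer operator for $\Gamma_0(N)$ and the multiplicities of its eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fraczek and Mayer found a group of at most $48$ permutation matrices commuting with the transfer operators $\bL_\beta$ of $\Gamma_0(N)$. We determine all bounded operators commuting with this family, for every subgroup of finite index in the modular group and every unitary representation. For $\Gamma_0(N)$ they form an explicit algebra, which gives a finer factorization of the Selberg zeta function. Our main result is that, for every $\beta$ outside a countable set, each eigenspace of $\bL_\beta$ is an irreducible module over this algebra. It follows from a theorem on the transfer operator of the Gauss map twisted by an arbitrary irreducible unitary representation of $PGL(2,\Z)$. For all but countably many $\beta$ its eigenvalues are all simple, unless the representation is quaternionic, when they are all double. Two such operators then have no common eigenvalue, unless the representations are equivalent or conjugate. For $\Gamma_0(4)$ and Selberg's character $\chi_\alpha$ the known involution generates all symmetries exactly when $4\alpha\notin\Z$.
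\end{abstract}

\maketitle

\setcounter{tocdepth}{3} \tableofcontents

\section{Introduction}
The Selberg zeta function of a subgroup of finite index in the modular group is the Fredholm determinant $\det(1-\bL_\beta)$ of a vector valued transfer operator for the Gauss map \cite{M91}, \cite{CM00}, \cite{CM01}. Operators commuting with $\bL_\beta$ split this determinant and sort the eigenfunctions into classes. For the full modular group this separates the even from the odd Maass forms \cite{E93}, \cite{LZ01}. Fraczek and Mayer \cite{FM12} extended the picture to $\Gamma_0(N)$. From its normalizer in $GL(2,\Z)$ they obtained $h_N=\max\{k: k\mid 24,\ k^2\mid N\}$ involutions commuting with $\bL_\beta$, each of which writes the zeta function as a product of two determinants. They showed also that for $\Gamma_0(4)$ one of the involutions survives the deformation by Selberg's character \cite{Se89}.

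In this paper we ask for all symmetries. It is classical that a decomposition of the underlying representation factorizes the zeta function \cite{VZ83}; see \cite{BW16} for symmetry reduction of transfer operators. A short argument shows that every bounded operator commuting with all the $\bL_\beta$ comes from this representation. The harder question concerns a single value of $\beta$. An unknown symmetry, which could depend on $\beta$ in any way, would show itself in a multiple eigenvalue not explained by the representation. Such coincidences do occur, for instance at the spectral parameters of old forms. We determine the multiplicities of all eigenvalues for every $\beta$ outside a countable set, for every subgroup and every unitary representation. The only further degeneracy comes from reversing continued fractions, and for $\Gamma_0(N)$ with trivial character there is none.

For the scalar operator at $\beta=1$, simplicity of all eigenvalues is a result of Alkauskas \cite{A26}. Like him we treat the operator as a perturbation of its first branch, in the coordinate which linearizes that branch. In the vector valued case the unperturbed eigenvalues are in general multiple, and the problem is to show that they split as far as possible. For Laplacians with a finite symmetry group the analogous statement is due to Zelditch \cite{Z90} for certain free actions and to Morozov and Shelukhin \cite{MS26} in general. There one may vary the whole metric, whereas here only the number $\beta$ is available. As a substitute we use the exponentially small terms which long continued fractions contribute as $\beta\to\infty$.

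The plan of the paper is the following. In Section 2 we recall the transfer operator and state the results. We then use a Lewis type equation to find the symmetries, and to find circles free of eigenvalues. In Section 3 we show that the eigenvalues between two such circles split for large $\beta$, and we continue this information to complex $\beta$. In Section 4 we decompose the representations belonging to $\Gamma_0(N)$ and to Selberg's character for $\Gamma_0(4)$.

\section{The transfer operator for modular groups and its symmetries}
Put $G=PGL(2,\Z)$ and
\[
S=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
T=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad
M=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
j=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
Let $T'=MTM$ and $A_n=MT^n$. In $G$ one has $A_n=ST^{-n}j$ and $A_{n+1}=T'A_n$, and the transpose of $g$ is $g^t=Sg^{-1}S$. The elements $A_1$ and $T'$ generate $G$. All representations in this paper are finite dimensional and unitary.

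Let $D=\{z:|z-1|<\frac32\}$, and let $B(D,V)$ be the Banach space of $V$-valued functions holomorphic on $D$ and continuous on its closure. For a representation $\sigma$ of $G$ on $V$ and $\Re\beta>\frac12$ define on this space
\begin{equation}\label{M}
(\cM_{\beta,\sigma}f)(z)=\sum_{n=1}^\infty (z+n)^{-2\beta}\sigma(A_n)f\Big(\frac1{z+n}\Big).
\end{equation}
This extends to a holomorphic family of nuclear operators of order zero on $\Omega=\C\setminus\{\frac12,0,-\frac12,\dots\}$. The argument of \cite{M90}, \cite{CM01} applies to every $\sigma$: on polynomials the series is a combination of Lerch zeta functions, and
\begin{equation}\label{shift}
\cM_{\beta,\sigma}(zf)=\cM_{\beta+\frac12,\sigma}f.
\end{equation}
We put $Z_\sigma(x,\beta)=\det(1-x\cM_{\beta,\sigma})$. Its zeros in $x$ are the reciprocals of the eigenvalues, counted with algebraic multiplicity.

Let now $\Gamma\subset PSL(2,\Z)$ have finite index, let $\pi$ be a representation of $\Gamma$, and let $\rho=\rho_\pi$ be the induced representation of $PSL(2,\Z)$. The transfer operator of Chang and Mayer is
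\begin{gather*}
\bL_{\beta,\pi}=\begin{pmatrix}0&\cL^+_{\beta,\pi}\\ \cL^-_{\beta,\pi}&0\end{pmatrix},\\
(\cL^\pm_{\beta,\pi}f)(z)=\sum_{n=1}^\infty(z+n)^{-2\beta}\rho(ST^{\pm n})f\Big(\frac1{z+n}\Big),
\end{gather*}
and the Selberg zeta function equals $Z_{\Gamma,\pi}(\beta)=\det(1-\bL_{\beta,\pi})$ \cite{CM00}, \cite{CM01}. We have $\bL_{\beta,\pi}=\cM_{\beta,\sigma_\pi}$, where
\begin{equation}\label{sigma}
\sigma_\pi(g)=\begin{pmatrix}\rho(jgj)&0\\0&\rho(g)\end{pmatrix}\ \text{ for }\det g=1,\qquad
\sigma_\pi(j)=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\end{equation}
This is the representation of $G$ induced from $\pi$.

\subsection{Symmetries and multiplicities}
\begin{definition}
A \emph{symmetry} of $\cM_{\beta,\sigma}$ is a bounded operator on $B(D,V)$ which commutes with $\cM_{\beta,\sigma}$ for all $\beta\in\Omega$. A statement holds for \emph{generic} $\beta$ if it holds for all $\beta\in\Omega$ outside a countable set.
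\end{definition}

For $\Gamma_0(N)$ and the trivial character $\chi_0$, the symmetries of \cite{FM12} are $h_N$ matrices $\tilde P=\left(\begin{smallmatrix}0&P\\P&0\end{smallmatrix}\right)$, where $P$ is a permutation matrix with $P^2=1$ and
\begin{equation}\label{P}
P\rho(S)=\rho(S)P,\qquad P\rho(T)=\rho(T^{-1})P.
\end{equation}
They generate a group of order $2h_N$. To describe all symmetries, let $\eta(m)$ be the index of the squares in $(\Z/m\Z)^\times$ and put
\[
d_N=\sum_{d\mid N}\eta\big((d,\tfrac Nd)\big),\qquad
r_N=\sideset{}{'}\sum_{d\mid N}\eta\big((d,\tfrac Nd)\big),\qquad
b_N=\frac{d_N-r_N}2 .
\]
The second sum runs over those $d$ for which $-1$ is a square modulo $(d,\frac Nd)$.

\begin{theorem}\label{main}
For every $N\ge1$ the transfer operator $\bL_{\beta,\chi_0}$ of $\Gamma_0(N)$ has the following properties.
\begin{enumerate}
\item Its symmetries are constant matrices. They form an algebra
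\[
\cS_N\cong\C^{2r_N}\oplus \mathrm{Mat}_2(\C)^{b_N}
\]
of dimension $2d_N$.
\item There are inequivalent irreducible representations $\sigma_i$ of $G$ with
\[
\det(1-x\bL_{\beta,\chi_0})=\prod_{i=1}^{2r_N}Z_{\sigma_i}(x,\beta)\prod_{i=2r_N+1}^{2r_N+b_N}Z_{\sigma_i}(x,\beta)^2 .
\]
For $x=1$ this factorizes the Selberg zeta function.
\item For generic $\beta$ the functions $Z_{\sigma_i}(\cdot,\beta)$ have only simple zeros, and no two of them have a common zero. Every eigenvalue of $\bL_{\beta,\chi_0}$ is then semisimple, and its eigenspace is an irreducible $\cS_N$-module. Hence a linear map commuting with this one operator agrees on each eigenspace with some element of $\cS_N$.
\item The reduced operators $P\cL^+_{\beta,\chi_0}$ of \cite{FM12} have only simple eigenvalues for generic $\beta$. The same holds for $\bL_{\beta,\chi_0}$ itself if and only if $N$ is divisible neither by $16$ nor by the square of a prime $p\equiv3\bmod4$.
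\end{enumerate}
\end{theorem}

\begin{remark}
For $N=4$ one has $d_N=r_N=3$, so the four factors in \cite{FM12} are refined to six. If $N$ is a product of $k$ distinct primes then $h_N=1$, but there are $2^{k+1}$ factors. For $N=49$ again $h_N=1$, while $\cS_N\cong\C^4\oplus\mathrm{Mat}_2(\C)$ is not commutative.
\end{remark}

\begin{remark}
For every $N>1$ infinitely many $\beta$ have to be excluded in (3). Let $\beta=\frac12+it$, $t>0$, be the spectral parameter of a Maass cusp form $u$ for $SL(2,\Z)$. The order of the Selberg zeta function at such a point is the dimension of the space of cusp forms \cite{H83}. Because of the old forms $u(Nz)$ it is larger for $\Gamma_0(N)$ than for $SL(2,\Z)$; compare the old eigenfunctions in \cite{HMM05}. The representations $1$ and $\det$ occur once each in $\sigma_{\chi_0}$ and account for the zeta function of $SL(2,\Z)$. So two different factors vanish at $(1,\beta)$.

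We do not determine the exceptional set, and so we make no claim about the multiplicities of the zeros of the Selberg zeta function. We also do not decide whether the factors are irreducible as functions of two variables.
\end{remark}

Theorem \ref{main} is a consequence of two results which hold for all representations.

\begin{theorem}\label{commutant}
Let $\Re\beta>\frac12$. A bounded operator commutes with $\cM_{\beta,\sigma}$ and $\cM_{\beta+\frac12,\sigma}$ if and only if it is a constant matrix commuting with $\sigma(G)$. In particular the symmetries of $\bL_{\beta,\pi}$ are exactly the matrices $\left(\begin{smallmatrix}A&P\\P&A\end{smallmatrix}\right)$, where $A$ commutes with $\rho$ and $P$ satisfies \eqref{P}.
\end{theorem}

An irreducible representation $\sigma$ is of \emph{complex type} if it is not equivalent to its conjugate $\bar\sigma$. Otherwise it preserves a nondegenerate bilinear form. It is of \emph{real type} if this form is symmetric, that is, if $\sigma$ can be defined over $\mathbb R$. It is of \emph{quaternionic type} if the form is alternating.

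\begin{theorem}\label{generic}
Let $\sigma$ and $\sigma'$ be irreducible representations of $G$.
\begin{enumerate}
\item $Z_{\bar\sigma}=Z_\sigma$.
\item For generic $\beta$ every eigenvalue of $\cM_{\beta,\sigma}$ has algebraic and geometric multiplicity $1$ if $\sigma$ is of real or complex type, and $2$ if $\sigma$ is of quaternionic type.
\item If $\sigma'$ is equivalent neither to $\sigma$ nor to $\bar\sigma$, then for generic $\beta$ the operators $\cM_{\beta,\sigma}$ and $\cM_{\beta,\sigma'}$ have no common eigenvalue.
\end{enumerate}
\end{theorem}

By decomposing $\sigma_\pi$ one reads off the generic multiplicities of $\bL_{\beta,\pi}$ for any $\Gamma$ and $\pi$. A permutation representation contains $\sigma$ and $\bar\sigma$ equally often, so we get also a converse to Sunada's construction \cite{Su85} for transfer operators.

\begin{corollary}
The transfer operators of two subgroups $\Gamma,\Gamma'$ with trivial character have the same eigenvalues, with multiplicities, for uncountably many $\beta$ if and only if the representations of $G$ on $\C[G/\Gamma]$ and $\C[G/\Gamma']$ are equivalent.
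\end{corollary}

Theorem \ref{commutant} is proved in the next subsection, Theorem \ref{generic} in Section 3 and Theorem \ref{main} in Section 4.

\subsection{Two consequences of a Lewis type equation}
Fix a representation $\sigma$ and write $\cM_\beta=\cM_{\beta,\sigma}$, $U=\sigma(A_1)$ and $E=\sigma(T')$. Since $\sigma(A_{n+1})=E^nU$ one finds, as in \cite{LZ01} and \cite{FM12},
\begin{equation}\label{Lewis}
(\cM_\beta f)(z)-E(\cM_\beta f)(z+1)=(z+1)^{-2\beta}Uf\Big(\frac1{z+1}\Big).
\end{equation}
By continuation this holds for all $\beta\in\Omega$. It shows that $\cM_\beta$ is injective.

\begin{proof}[Proof of Theorem \ref{commutant}]
Let $X$ commute with both operators. By \eqref{shift} we have $\cM_\beta(zX-Xz)=0$, so $X$ commutes with multiplication by $z$. Polynomials are dense, hence $(Xf)(z)=X(z)f(z)$ for a matrix valued holomorphic function $X(z)$.

Fix $z\in[0,1]$. The finite measure on $[0,1]$ with the masses
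\[
(z+n)^{-2\beta}\Big(X(z)\sigma(A_n)-\sigma(A_n)X\big(\tfrac1{z+n}\big)\Big)
\]
at the distinct points $\frac1{z+n}$ annihilates all polynomials, so all its masses vanish. Let $n\to\infty$ along a sequence with $\sigma(T)^n\to1$. We get $X(z)=\sigma(M)X(0)\sigma(M)$. Thus $X$ is constant and commutes with all $\sigma(A_n)$, hence with $\sigma(G)$. The converse is clear, and the last assertion follows from \eqref{sigma}.
\end{proof}

From now on let
\[
\phi=\frac{1+\sqrt5}2,\qquad q=\phi^{-2},\qquad Q=-q,\qquad \xi=\frac{z-\phi^{-1}}{z+\phi}.
\]
The map $z\mapsto\frac1{z+1}$ becomes $\xi\mapsto Q\xi$. The operator $Hf(z)=(z+1)^{-2\beta}f(\frac1{z+1})$ has the eigenfunctions $(z+\phi)^{-2\beta}\xi^m$ with eigenvalues $q^\beta Q^m$, $m\ge0$. In the next statement it is essential that the bound on $\beta$ does not depend on $k$.

\begin{proposition}\label{circles}
For real $\beta\ge113$ and integers $k\ge1$, the operator $\cM_\beta$ has no eigenvalue of modulus $q^{\beta+k-1/2}$.
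\end{proposition}

\begin{proof}
We use a Hilbert space of Laplace transforms, as in \cite{B78} and \cite{M90}. By the Paley--Wiener theorem for Bergman spaces \cite{DGM07}, the functions holomorphic on $\Re z>-\frac12$ and square integrable against the weight $(\Re z+\frac12)^{2\beta-2}$ are exactly the functions
\[
h(z)=\int_0^\infty e^{-t(z+\frac12)}\,t^{\beta-\frac12}\,\hat h(t)\,dt,\qquad \hat h\in L^2((0,\infty),V).
\]
We give this space the inner product of the $\hat h$. The translation $\Theta h(z)=h(z+1)$ multiplies $\hat h$ by $e^{-t}$.

The functions $t^{\beta-\frac12}e^{-\sqrt5t/2}L_m^{(2\beta-1)}(\sqrt5t)$, formed with the Laguerre polynomials, give after normalization an orthonormal basis $\hat e_m$ of $L^2(0,\infty)$. The transform $e_m$ is a multiple of $(z+\phi)^{-2\beta}\xi^m$. From $L^{(a)}_m=\sum_{l\le m}L_l^{(a-1)}$ and the orthogonality relations one gets
\[
\int_0^\infty \hat e_m(t)^2\,\frac{dt}t=\frac{\sqrt5}{2\beta-1}<\frac1{100}\qquad\text{for all }m.
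\]
Write $h=\sum h_me_m$ with $h_m\in V$, and put $[h]^2=\int(1-e^{-t})|\hat h|^2dt$. As $e^{-2t}/(1-e^{-t})\le1/t$ and $E$ is unitary, we have
\begin{equation}\label{three}
\begin{gathered}
|(\Theta h)_m|\le\tfrac1{10}[h],\qquad \|(1-\Theta)h\|\le[h]\le\|h\|,\\
\Re\langle(1-E\Theta)h,h\rangle\ge[h]^2 .
\end{gathered}
\end{equation}

Suppose $\cM_\beta f=\lambda f$ with $|\lambda|=q^{\beta+k-1/2}$. The series \eqref{M} continues $f$ to $\Re z>-\frac12$ with $f(z)=O(|z+1|^{1-2\beta})$, so $f$ belongs to our space. Equation \eqref{Lewis} reads $(1-E\Theta)f=\lambda^{-1}UHf$, that is
\begin{equation}\label{comp}
f_m-E(\Theta f)_m=a_mUf_m,\qquad |a_m|=\phi^{2(k-m)-1}.
\end{equation}
Put $s=\sum_{m<k}|f_m|$ and $h=\sum_{m\ge k}f_me_m$. For $m<k$ we get $(|a_m|-1)|f_m|\le\frac1{10}([h]+s)$. Since $\sum_{m<k}(|a_m|-1)^{-1}\le\sum_{l\ge0}\phi^{1-2l}<3$, this gives
\begin{equation}\label{s}
s\le\tfrac3{10}([h]+s).
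\end{equation}
Next take the inner product of \eqref{comp} with $h$. By \eqref{three} and the selfadjointness of $\Theta$,
\[
[h]^2\le\sum_{m\ge k}|a_m||h_m|^2+\tfrac1{10}s[h].
\]
In this sum $|a_m|\le\phi^{-1}$ and $\sum_{m\ge k}|a_m|=1$. Writing $h=(1-\Theta)h+\Theta h$ and using \eqref{three}, we bound it by $(\phi^{-1/2}+\frac1{10})^2[h]^2\le\frac45[h]^2$. Hence $[h]\le\frac s2$. Now \eqref{s} forces $s=0$, so $h=0$ and $f=0$.
\end{proof}

\section{Splitting of the eigenvalues of the transfer operator}
In the first three subsections $\sigma$ is any representation of $G$, and $\beta$ is real and large.

\subsection{Reduction to a finite matrix}
We regard functions on $D$ as functions of $\xi$ and write
\[
(f|g)(\xi)=(g_{21}\xi+g_{22})^{-2\beta}f\Big(\frac{g_{11}\xi+g_{12}}{g_{21}\xi+g_{22}}\Big).
\]
Put
\[
u_n=\begin{pmatrix}1-n/\sqrt5&n/\sqrt5\\-n/\sqrt5&1+n/\sqrt5\end{pmatrix},\qquad
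\delta(\tau)=\begin{pmatrix}\tau&0\\0&1\end{pmatrix}.
\]
The matrix $u_n$ describes $z\mapsto z+n$, and its denominator $1+n(1-\xi)/\sqrt5$ equals $1+\frac n{z+\phi}$. The operator
\[
\cK_\beta=q^{-\beta}(z+\phi)^{2\beta}\cM_\beta\,(z+\phi)^{-2\beta}
\]
is similar to $q^{-\beta}\cM_\beta$. It has the form $\cK_\beta=\cC+\cV$ with
\[
(\cC f)(\xi)=Uf(Q\xi),\qquad \cV=\sum_{n\ge1}\cV_n,\qquad \cV_nf=E^n(\cC f)|u_n .
\]
Since $\Re\frac1{z+\phi}>\frac15$ on $D$,
\begin{equation}\label{norm}
\|\cV_n\|\le(1+n/5)^{-2\beta}.
\end{equation}
So $\cK_\beta\to\cC$ in norm as $\beta\to\infty$.

On the functions vanishing to order greater than $k$ at $\xi=0$ the spectral radius of $\cC$ is at most $q^{k+1}$. The nonzero spectrum of $\cC$ therefore consists of the semisimple eigenvalues $\mu Q^k$, where $k\ge0$ and $\mu$ is an eigenvalue of $U$. Fix one of them, $\lambda_0=\mu Q^k$, and a small closed disc $D_0$ centred at $\lambda_0$ which contains no other. Let $\Pi_\mu$ be the orthogonal projection onto $V_\mu=\ker(U-\mu)$. The spectral projection of $\cC$ at $\lambda_0$ is $\Pi f=(\Pi_\mu f_k)\xi^k$, where $f_k$ now denotes the Taylor coefficient at $\xi=0$. We identify its range with $V_\mu$.

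The operator $\cR(\lambda)=(\lambda-\cC)^{-1}(1-\Pi)$ is holomorphic on $D_0$. For large $\beta$ the Schur complement of $\lambda-\cK_\beta$ with respect to $\Pi$ is $\lambda-\lambda_0-W(\lambda,\beta)$, where
\begin{equation}\label{W}
W(\lambda,\beta)=\sum_{r\ge1}\Pi\big(\cV\cR(\lambda)\big)^{r-1}\cV\,\Pi\ \in\End(V_\mu).
\end{equation}
So the eigenvalues of $\cK_\beta$ in $D_0$, counted with algebraic multiplicity, are the zeros of $\det(\lambda-\lambda_0-W(\lambda,\beta))$. There are $\dim V_\mu$ of them, and the eigenspaces are isomorphic to the kernels of this matrix.

To make $W$ explicit, define a matrix valued distribution $\nu_\lambda$ on $\mathbb R$ by
\[
\langle\nu_\lambda,\psi\rangle=\sum_{m\ge1}\lambda^{-m}U^m\Big(\psi(Q^m)-\sum_{l\le k}\psi_lQ^{ml}\Big)+\sum_{l\le k}R_l(\lambda)\psi_l .
\]
Here $\psi_l=\psi^{(l)}(0)/l!$ and $R_l(\lambda)=Q^lU(\lambda-Q^lU)^{-1}$, with an additional factor $1-\Pi_\mu$ for $l=k$. Treating the Taylor polynomial of $f$ and the remainder separately, one sees that
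\[
(\cC\cR(\lambda)f)(\xi)=\langle\nu_\lambda(\tau),f(\tau\xi)\rangle\qquad(0\le\xi<1).
\]
The distribution $\nu_\lambda$ is holomorphic in $\lambda\in D_0$ and independent of $\beta$, and its values are polynomials in $U$. It is supported on the compact set
\[
\cT=\{Q^m:m\ge1\}\cup\{0\}\subset[Q,Q^2],
\]
and at the isolated point $Q^m$ it is the point mass $\lambda^{-m}U^m$.

\begin{definition}
A \emph{chain} of length $r\ge1$ is a pair $w=(n,\tau)$ with $n\in\{1,2,\dots\}^r$ and $\tau\in\cT^{r-1}$. Its \emph{reverse} $w^*$ is obtained by reading $n$ and $\tau$ backwards. Its \emph{weight} $c(w)$ is the entry $g_{22}$ of
\[
g=g(w)=u_{n_r}\delta(\tau_{r-1})\cdots u_{n_2}\delta(\tau_1)u_{n_1}.
\]
The chain is \emph{simple} if all $n_i=1$ and all $\tau_i\ne0$. Then $\tau_i=Q^{m_i}$, and we call the $m_i$ its \emph{gaps}.
\end{definition}

Each $u_n$ maps $[Q,Q^2]$ into $[0,1)$, and $\delta(\tau)$ maps $[0,1)$ back into $[Q,Q^2]$ when $\tau\in[Q,Q^2]$. Hence $c(w)$ is a product of factors $1+n_i(1-\xi_i)/\sqrt5$ with $\xi_1=0$ and $\xi_i\in[Q,Q^2]$, and
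\begin{equation}\label{lower}
c(w)\ge\Big(1+\frac{n_1}{\sqrt5}\Big)\prod_{i=2}^r\Big(1+\frac{n_i}3\Big).
\end{equation}
In particular $c(w)\ge c_*:=1+1/\sqrt5$, with equality only if $r=1$ and $n_1=1$.

The coefficient of $\xi^k$ in $\xi^k|g(w)$ is $p(w,\beta)\,c(w)^{-2\beta}$, where
\[
p(w,\beta)=\sum_{l=0}^k\binom kl\binom{-2\beta-k}{l}g_{11}^{k-l}(g_{12}g_{21})^l\,g_{22}^{-k-l}.
\]
This is a polynomial in $\beta$, and it is nonzero if $g(w)$ is invertible. The antiautomorphism $g\mapsto jg^tj$ of the $2\times2$ matrices fixes every $u_n$ and $\delta(\tau)$, and it preserves $g_{11}$, $g_{22}$ and $g_{12}g_{21}$. Therefore
\begin{equation}\label{reverse}
c(w^*)=c(w),\qquad p(w^*,\beta)=p(w,\beta).
\end{equation}
Inserting $\cV=\sum\cV_n$ into \eqref{W} we obtain $W=\sum_nW_n$, summed over all finite sequences $n=(n_1,\dots,n_r)$, with
\begin{multline}\label{Wn}
W_n(\lambda,\beta)=\lambda_0\big\langle\Pi_\mu E^{n_1}\nu_\lambda(\tau_1)E^{n_2}\cdots\nu_\lambda(\tau_{r-1})E^{n_r}\Pi_\mu,\\ p(w,\beta)\,c(w)^{-2\beta}\big\rangle .
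\end{multline}
The test function is smooth in $\tau$ near $[Q,Q^2]^{r-1}$, because \eqref{lower} holds on that cube.

For $\gamma\in G$ put
\[
Y(\gamma)=\Pi_\mu\big(\sigma(\gamma)+\sigma(\gamma^t)\big)\Pi_\mu ,
\]
and let $\cJ\subset\End(V_\mu)$ be the complex span of these matrices. If $\gamma$ is a word in $T'$ and $A_1$, the reversed word is $\gamma^*=A_1\gamma^tA_1^{-1}$. Since $U$ is scalar on $V_\mu$,
\begin{equation}\label{Y}
Y(\gamma)=\Pi_\mu\big(\sigma(\gamma)+\sigma(\gamma^*)\big)\Pi_\mu .
\end{equation}

\begin{lemma}\label{inJ}
$W(\lambda,\beta)\in\cJ$.
\end{lemma}

\begin{proof}
Write $\nu_\lambda$ as a finite sum of scalar distributions times powers of $U$, and let $n^*$ be $n$ read backwards. By \eqref{reverse} a word $\gamma$ has the same coefficient in $W_n$ as $\gamma^*$ has in $W_{n^*}$. So $W_n+W_{n^*}\in\cJ$ by \eqref{Y}.
\end{proof}

\subsection{Unique factorization of the weights}
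If $\tau_i=0$, the weight of a chain is the product of the weights of the two chains obtained by cutting it at that place. So products of weights are not unique in general. We show that they are unique if the gaps are well separated and the number of factors is not allowed to drop.

Let $w_1,\dots,w_\ell$ be simple chains, and let $m_1,\dots,m_d$ be the list of all their gaps. Call two gaps \emph{neighbours} if they are consecutive in one chain. For $I\subset\{1,\dots,d\}$ let $m_I=\sum_{i\in I}m_i$, and let $a(I)$ be the number of pairs of neighbours in $I$. The diagonal entries of $u_1$ are $-Qc_*$ and $c_*$, and the other two have the product $c_*^2Q/4$. Multiplying out gives
\begin{equation}\label{expand}
c(w_1)\cdots c(w_\ell)=c_*^{d+\ell}\sum_I(-4)^{a(I)}(Q/4)^{|I|}\,Q^{m_I}.
\end{equation}

\begin{lemma}\label{unique}
Fix the lengths $r_1,\dots,r_\ell\ge3$. There is a number $K$ with the following property. Let $w_1,\dots,w_\ell$ be simple chains of these lengths with
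\begin{equation}\label{sparse}
m_i\ge K+m_1+\dots+m_{i-1}\qquad(1\le i\le d),
\end{equation}
and suppose that
\begin{equation}\label{equal}
c(w_1)\cdots c(w_\ell)=c(w'_1)\cdots c(w'_{\ell'})
\end{equation}
for some chains $w'_i$ with $\ell'\ge\ell$. Then $\ell'=\ell$, and the $w_i'$ are the $w_i$ up to order and reversal.
\end{lemma}

\begin{proof}
Take a sequence of counterexamples with $K\to\infty$. We pass to subsequences freely. The left side of \eqref{equal} tends to $c_*^{d+\ell}$. By \eqref{lower} we may assume that $\ell'$ and the sequences $n$ of the $w'_i$ are fixed. We may also assume that each entry of their vectors $\tau$ is either fixed or of the form $Q^{m'}$ with $m'\to\infty$. Let $m'_1\le\dots\le m'_e$ be the exponents of the second kind, and let $e_0$ be the number of entries equal to $0$.

Cutting the $w'_i$ at these $e+e_0$ places leaves $e+e_0+\ell'$ fixed chains. The right side of \eqref{equal} tends to the product of their weights, so that
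\[
c_*^{d+\ell}\ge c_*^{e+e_0+\ell'}.
\]
Hence $e\le d$. If $e=d$, then $\ell'=\ell$, $e_0=0$ and all the fixed chains have weight $c_*$. In that case the $w_i'$ are simple, with gaps $m'_1,\dots,m'_d$.

The right side of \eqref{equal} is a linear combination, with fixed coefficients, of the $2^e$ powers $Q^{m'_{I'}}$, $I'\subset\{1,\dots,e\}$. We may assume that the difference of any two of the exponents $m_I$, $m'_{I'}$ is either constant or tends to $\pm\infty$. Put two exponents into the same class if their difference is constant. In each class the terms of the two sides have the same sum, for otherwise the lowest class in which they differ would dominate the difference of the two sides.

By \eqref{sparse} the $2^d$ exponents $m_I$ lie in different classes, and by \eqref{expand} their coefficients are nonzero. So each of these classes contains some $m'_{I'}$, and $2^e\ge2^d$. Thus $e=d$, and every class contains exactly one exponent from each side. The right side is now also of the form \eqref{expand}, and the two terms in each class are equal.

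The two empty sets belong to the same class. Suppose that $m'_l=m_l$ for all $l<i$. Then the subsets of $\{1,\dots,i-1\}$ are matched with themselves. The smallest remaining exponents on the two sides are $m_i$ and $m_i'$, so they make up the lowest remaining class. Equality of the terms gives $m'_i=m_i$. By induction this holds for all $i$, and every $I$ is matched with itself. The terms with $|I|=2$ then show that the pairs of neighbours are the same on both sides. So each $w_i$ or its reverse occurs among the $\ell$ chains on the right, contrary to our choice of counterexamples.
\end{proof}

\subsection{The eigenvalues for large $\beta$}
By Lemma \ref{inJ} the matrix $W$ is confined to $\cJ$. We now show that the eigenvalues split as far as those of any element of $\cJ$.

\begin{proposition}\label{split}
Suppose that some element of $\cJ$ has exactly $h$ distinct eigenvalues. Then $\cK_\beta$ has at least $h$ distinct eigenvalues in $D_0$ for all large real $\beta$ outside a countable set.
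\end{proposition}

We need a classical fact about Laplace transforms.

\begin{lemma}\label{Laplace}
Let $\omega$ be a compactly supported distribution on $\mathbb R$ with $\langle\omega(s),e^{-2\beta s}\rangle=O(e^{-2\beta R})$ as $\beta\to+\infty$. Then $\omega$ vanishes on $(-\infty,R)$.
\end{lemma}

\begin{proof}
By convolution with test functions supported in $[0,\varepsilon]$ we may assume that $\omega$ is smooth. The entire function $\int_{s<R}e^{2\beta(R-s)}\omega(s)\,ds$ has exponential type, and it is bounded for $\Re\beta\le0$ and for $\beta>0$. By the Phragm\'en--Lindel\"of theorem in two quadrants it is bounded, hence constant. It tends to $0$ as $\beta\to-\infty$, so it vanishes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{split}]
We may assume $h\ge2$. Let $\theta_a(\beta)$ be the sum of $(\lambda-\lambda_0)^a$ over the eigenvalues $\lambda$ of $\cK_\beta$ in $D_0$, counted with multiplicity. Put
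\[
\Delta(\beta)=\det(\theta_{a+b})_{0\le a,b<h},\qquad F(X)=\det(\tr X^{a+b})_{0\le a,b<h}.
\]
The function $\Delta$ is real analytic for large $\beta$, and it vanishes whenever there are fewer than $h$ distinct eigenvalues in $D_0$. The polynomial $F$ is homogeneous of degree $\ell=h(h-1)$. By Vandermonde's determinant, $F(X)\ne0$ if $X$ has exactly $h$ distinct eigenvalues. So it suffices to assume $\Delta\equiv0$ and to show that $F$ vanishes on $\cJ$. Let $\tilde F$ be the symmetric $\ell$-linear form with $\tilde F(X,\dots,X)=F(X)$.

\emph{Step 1: expansion of $\Delta$.}
We have $\theta_0=\dim V_\mu$. For $a\ge1$ the argument principle and the series for $\log\det(1-W/\zeta)$, where $\zeta=\lambda-\lambda_0$, give
\[
\theta_a=\sum_{l\ge a}\frac al\,[\zeta^{l-a}]\tr W(\lambda_0+\zeta,\beta)^l .
\]
Here $[\zeta^m]$ denotes the Taylor coefficient. Thus $\Delta$ is equal to $F(W(\lambda_0,\beta))$ plus terms containing more than $\ell$ factors $W$ or $\lambda$-derivatives of $W$.

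Insert $W=\sum W_n$. We get $\Delta=\sum_{\bn}\Delta_{\bn}$, where $\bn=(n^{(1)},\dots,n^{(\ell')})$ runs over the lists of $\ell'\ge\ell$ finite sequences. For $\ell'=\ell$ the term is $\tilde F(W_{n^{(1)}},\dots,W_{n^{(\ell)}})$, taken at $\lambda_0$. By \eqref{Wn} every term has the form
\[
\Delta_{\bn}(\beta)=\Big\langle\nu_{\bn},\ \prod_{i=1}^{\ell'}p(w'_i,\beta)\,c(w'_i)^{-2\beta}\Big\rangle,\qquad w_i'=(n^{(i)},\tau^{(i)}).
\]
Here $\nu_{\bn}$ is a scalar distribution in the variables $\tau^{(i)}$, independent of $\beta$ and supported on a power of $\cT$. Hence $\Delta_{\bn}(\beta)=\langle\omega_{\bn}(s),e^{-2\beta s}\rangle$ for the compactly supported distribution
\[
\langle\omega_{\bn},\psi\rangle=\Big\langle\nu_{\bn},\ \Big(\prod_ip\big(w_i',-\tfrac12\tfrac d{ds}\big)\psi\Big)\Big(\sum_i\log c(w_i')\Big)\Big\rangle .
\]

Let $|\bn|$ be the total number of entries of $\bn$, and let $\kappa(\bn)$ be the product of $1+n/5$ over these entries $n$. By \eqref{norm} and Cauchy's estimate on $D_0$, we have $|\Delta_{\bn}(\beta)|\le C^{|\bn|}\kappa(\bn)^{-2\beta}$ with $C$ independent of $\bn$ and $\beta$. These bounds are summable for large $\beta$. So for every $R$ the terms with $\kappa(\bn)>e^R$ add up to $O(e^{-2\beta R})$. Since $\Delta\equiv0$, Lemma \ref{Laplace} shows that the finite sum
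\[
\omega=\sum_{\kappa(\bn)\le e^R}\omega_{\bn}
\]
vanishes on $(-\infty,R)$.

\emph{Step 2: an isolated point.}
Take simple chains $w_1,\dots,w_\ell$ as in Lemma \ref{unique}. Put $s_*=\sum\log c(w_i)$ and choose $R>s_*$. By that lemma, the lists $(w'_1,\dots,w'_{\ell'})$ with $\ell'\ge\ell$ and $\sum\log c(w_i')=s_*$ are the $\ell!\,2^\ell$ lists obtained from $(w_1,\dots,w_\ell)$ by reordering and reversal. They all occur in $\omega$, by \eqref{lower}.

None of them has an entry $\tau=0$, so they are isolated points of the respective powers of $\cT$. The remaining points form finitely many compact sets, on which $\sum\log c(w'_i)$ stays away from $s_*$. Near $s_*$ the distribution $\omega$ is therefore the sum of the contributions of these $\ell!\,2^\ell$ points. This sum is supported at $s_*$, and so it must be zero.

By \eqref{reverse}, \eqref{Wn} and \eqref{Y} its Laplace transform is
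\[
\ell!\,\lambda_0^{\ell-m_1-\dots-m_d}\,e^{-2\beta s_*}\prod_{i=1}^\ell p(w_i,\beta)\cdot\tilde F\big(Y(\gamma_1),\dots,Y(\gamma_\ell)\big),
\]
where $\gamma_i=T'A_1^{m}T'A_1^{m'}\cdots T'$ is formed with the gaps $m,m',\dots$ of $w_i$. The polynomials $p(w_i,\cdot)$ are nonzero, so
\begin{equation}\label{polar}
\tilde F\big(Y(\gamma_1),\dots,Y(\gamma_\ell)\big)=0 .
\end{equation}

\emph{Step 3: removing the condition on the gaps.}
Since $\gamma^t=S\gamma^{-1}S$, the matrix $Y(\gamma)$ is a continuous function of $\sigma(\gamma)$. For every $m\ge0$ there are arbitrarily high powers of the unitary matrix $U$ arbitrarily close to $U^m$. Choosing such exponents one after the other we can satisfy \eqref{sparse}. Hence \eqref{polar} holds for all exponents $m\ge0$. In particular it holds for $\gamma_i=T'^2v_iT'$ with arbitrary words $v_i$ in $T'$ and $A_1$.

A closed subsemigroup of a compact group is a group, so the $\sigma(v_i)$ are dense in $\overline{\sigma(G)}$. Thus \eqref{polar} holds for all $\gamma_i\in G$. By multilinearity $F$ vanishes on $\cJ$.
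\end{proof}

\begin{corollary}\label{local}
For all large real $\beta$ outside a countable set, assertions (2) and (3) of Theorem \ref{generic} hold for the eigenvalues in $q^\beta D_0$.
\end{corollary}

\begin{proof}
Let $\sigma$ be irreducible. Suppose first that it preserves a symmetric or alternating nondegenerate form $b$. Since $S^2=1$ in $G$, the form $b'(v,v')=b(v,\sigma(S)v')$ is of the same kind. The adjoint of $\sigma(\gamma)$ for $b'$ is $\sigma(\gamma^t)$. In particular $U$ is selfadjoint for $b'$, so its eigenspaces are $b'$-orthogonal and $b'$ is nondegenerate on $V_\mu$. By Burnside's theorem $\cJ$ is the space of all $b'$-selfadjoint endomorphisms of $V_\mu$.

Suppose next that $\sigma$ is of complex type. The representation $\sigma^t(\gamma)=\sigma(\gamma^t)^t$ is equivalent to $\bar\sigma$. The values of an element of $\C[G]$ in finitely many inequivalent irreducible representations can be prescribed at will. Prescribing $X$ for $\sigma$ and $X^t$ for $\sigma^t$, we see that $\cJ=\End(V_\mu)$.

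Put $h(\sigma)=\frac12\dim V_\mu$ in the quaternionic case and $h(\sigma)=\dim V_\mu$ otherwise. Then $\cJ$ contains matrices with $h(\sigma)$ arbitrarily prescribed distinct eigenvalues. For real and complex type, (2) now follows from Proposition \ref{split}.

In the quaternionic case Lemma \ref{inJ} shows that $b'((\lambda-\lambda_0-W)v,v')$ is an alternating form. So $\det(\lambda-\lambda_0-W)$ is the square of a Pfaffian, holomorphic in $\lambda$, and the kernels have even dimension. There are thus at most $h(\sigma)$ distinct eigenvalues in $D_0$. By Proposition \ref{split} there are exactly $h(\sigma)$, and both multiplicities of each are $2$.

For (3) apply Proposition \ref{split} to $\sigma\oplus\sigma'$. The values in $\sigma,\sigma^t$ can be prescribed independently of those in $\sigma',\sigma'^{\,t}$, so the space $\cJ$ of the sum is the direct sum of the two spaces $\cJ$. We obtain $h(\sigma)+h(\sigma')$ distinct eigenvalues in $D_0$. Hence none is common to both summands.
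\end{proof}

\subsection{Continuation to complex $\beta$}
The threshold for $\beta$ in Corollary \ref{local} depends on $\lambda_0$. It remains to see that every branch of eigenvalues is covered by that corollary.

\begin{proof}[Proof of Theorem \ref{generic}]
For $\Re\beta>\frac12$ the fixed point formula for the trace \cite{M90}, \cite{CM01} gives
\[
\tr\cM_{\beta,\sigma}^l=\sum_{n_1,\dots,n_l\ge1}\tr\sigma(A_{n_1}\cdots A_{n_l})\,\frac{\epsilon^{-2\beta}}{1-(-1)^l\epsilon^{-2}},
\]
where $\epsilon>1$ is the larger eigenvalue of $A_{n_1}\cdots A_{n_l}$. Reversing the word transposes the product. This preserves $\epsilon$ and conjugates the value of the character, which proves (1).

Consider the curve $Z_\sigma Z_{\sigma'}=0$ in $\C\times\Omega$. It has countably many irreducible components. On none of them is $\beta$ constant, because $Z_\sigma(0,\beta)=Z_{\sigma'}(0,\beta)=1$. The singular points of the reduced curve and the critical points of its projection to $\Omega$ form a countable set, whose image in $\Omega$ we exclude. Over any other $\beta$, each point of the curve lies on just one component $\Sigma$. The orders of $Z_\sigma(\cdot,\beta)$ and $Z_{\sigma'}(\cdot,\beta)$ there are the multiplicities of $\Sigma$ in the two divisors. Moreover, the condition $\dim\ker(1-x\cM_{\beta,\sigma})\ge2$ defines an analytic set, so it holds on all of $\Sigma$ if it holds at uncountably many points. It therefore suffices to find on each $\Sigma$ uncountably many points to which Corollary \ref{local} applies.

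We first use a standard argument of potential theory. Put
\[
u(\beta)=\sup\{-\log|x|:(x,\beta)\in\Sigma\},
\]
with the value $-\infty$ if there is no such $x$. Given a real number $a$, choose locally in $\beta$ a circle of radius greater than $e^{-a}$ in the $x$-plane which does not meet $\Sigma$. The points of $\Sigma$ inside it are the roots of a Weierstrass polynomial, so $\max(u,a)$ is subharmonic. Letting $a\to-\infty$ we find that $u$ is subharmonic on $\Omega$. It is not identically $-\infty$, so $\{u=-\infty\}$ is polar and contains no segment \cite{R95}. Hence $\Sigma$ has a point over some real $\beta_1\ge113$.

Choose $k\ge1$ so large that this point satisfies
\begin{equation}\label{inside}
|x|<q^{-\beta-k+1/2}.
\end{equation}
The set of $\beta\in[113,\infty)$ over which $\Sigma$ has a point satisfying \eqref{inside} is open, because the projection of $\Sigma$ is an open map. It is closed by Proposition \ref{circles}. So it is all of $[113,\infty)$.

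At these points $q^{-\beta}x^{-1}$ is an eigenvalue of $\cK_\beta$ of modulus greater than $q^{k-1/2}$. As $\cK_\beta\to\cC$, it lies for large $\beta$ in one of the finitely many discs $D_0$ around the eigenvalues $\mu Q^l$, $l<k$. So Corollary \ref{local} applies to uncountably many points of $\Sigma$.
\end{proof}

\section{The groups $\Gamma_0(N)$ and Selberg's character for $\Gamma_0(4)$}

\subsection{The symmetry algebra for $\Gamma_0(N)$ and trivial character}
The group $G$ acts on $\mathbb P^1(\Z/N\Z)$. Let $\tilde\rho$ be the resulting permutation representation. Its restriction to $PSL(2,\Z)$ is $\rho=\rho_{\chi_0}$, and therefore
\[
\sigma_{\chi_0}\cong\tilde\rho\oplus(\tilde\rho\otimes\det).
\]
The next lemma is an instance of Gelfand's trick.

\begin{lemma}\label{Gelfand}
The commutant $\End(\rho)$ is commutative and has dimension $d_N$. On it, conjugation by $\tilde\rho(j)$ coincides with transposition, and this involution has trace $r_N$.
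\end{lemma}

\begin{proof}
A basis of $\End(\rho)$ is given by the incidence matrices of the orbits of $SL(2,\Z/N\Z)$ on pairs of points. By the Chinese remainder theorem we may take $N=p^e$. Move the first point to $(1:0)$, whose stabilizer consists of the matrices $\left(\begin{smallmatrix}a&b\\0&a^{-1}\end{smallmatrix}\right)$.

The second points $(x:1)$ form one orbit. The others are $(1:y)$ with $y=p^iv$, $1\le i\le e$ and $v\in(\Z/p^{e-i}\Z)^\times$. The stabilizer maps $y$ to $y/(a^2+aby)$. So the orbit is determined by $i$ and by the class of $v$ modulo squares in $(\Z/p^{\min(i,e-i)}\Z)^\times$. This gives $d_N$ orbits.

Both the action of $j$ and the exchange of the two points replace $y$ by $-y$; for the exchange, apply $\left(\begin{smallmatrix}1&0\\-y&1\end{smallmatrix}\right)$. They therefore induce the same permutation of the orbits, and it has $r_N$ fixed points. The first is an automorphism of $\End(\rho)$ and the second an antiautomorphism, so the algebra is commutative.
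\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{Gelfand}, $\rho$ is a sum of $d_N$ inequivalent irreducible representations. The orthogonal projections onto them form a basis of $\End(\rho)$. Transposition permutes this basis and acts on it as complex conjugation. So $r_N$ of the projections are real and commute with $\tilde\rho(j)$. The others form $b_N$ conjugate pairs, whose members are exchanged by $\tilde\rho(j)$.

Each real projection gives an irreducible constituent of $\tilde\rho$ which is defined over $\mathbb R$. By Schur's lemma it is not equivalent to its twist by $\det$. The sum of each conjugate pair also gives an irreducible constituent defined over $\mathbb R$. This one is induced from $PSL(2,\Z)$, hence equivalent to its twist. So $\sigma_{\chi_0}$ has $2r_N$ constituents of multiplicity one and $b_N$ of multiplicity two, all of real type.

This proves (2), and (1) follows from Theorem \ref{commutant}. By Theorem \ref{generic}, for generic $\beta$ each eigenvalue belongs to just one constituent $\sigma_i$ and is simple for it. The eigenspace of $\bL_{\beta,\chi_0}$ is then isomorphic to the multiplicity space of $\sigma_i$, on which $\cS_N$ acts as the full matrix algebra. This proves (3).

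A permutation matrix $P$ with $P^2=1$ and \eqref{P} extends $\rho$, by $j\mapsto P$, to a subrepresentation $\sigma_P$ of $\sigma_{\chi_0}$. We have $P\cL^+_{\beta,\chi_0}=\cM_{\beta,\sigma_P}$, and $\sigma_P$ is multiplicity free because $\rho$ is. This gives the first part of (4). Every constituent contributes eigenvalues for large real $\beta$, so $\bL_{\beta,\chi_0}$ has generically only simple eigenvalues exactly when $b_N=0$. That means that $-1$ is a square modulo the largest $m$ with $m^2\mid N$, which is the stated condition.
\end{proof}

\subsection{The symmetry algebra for $\Gamma_0(4)$ and the character $\chi_\alpha$}
Modulo $\pm1$ the group $\Gamma_0(4)$ is free on $T$ and $ST^4S$. Selberg's character takes the values $e(\alpha)=e^{2\pi i\alpha}$ and $1$ on these generators. For the coset representatives used in \cite[Section 4]{FM12}, the induced representation $\rho$ has the nonzero entries
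\begin{gather*}
\rho(S)_{12}=\rho(S)_{21}=\rho(S)_{46}=\rho(S)_{64}=1,\\
\rho(T)_{23}=\rho(T)_{34}=\rho(T)_{45}=\rho(T)_{52}=1,\\
\rho(S)_{53}=\rho(T)_{11}=e(\alpha),\qquad \rho(S)_{35}=\rho(T)_{66}=e(-\alpha).
\end{gather*}
The symmetry $\tilde P_2$ found there comes from the matrix $P_2$ of the permutation $(1\,6)(2\,4)$, which satisfies \eqref{P} for all $\alpha$.

\begin{theorem}
Let $\alpha$ be real. If $4\alpha\notin\Z$, the symmetries of $\bL_{\beta,\chi_\alpha}$ are the linear combinations of $1$ and $\tilde P_2$. They form an algebra isomorphic to $\C^4$ if $4\alpha$ is an odd integer, and to $\C^6$ if $4\alpha$ is an even integer. For every $\alpha$, all eigenvalues of $\bL_{\beta,\chi_\alpha}$ are simple for generic $\beta$.
\end{theorem}

\begin{proof}
By Frobenius reciprocity $\End(\rho)$ is isomorphic to the space of vectors $v$ with $\rho(T)v=e(\alpha)v$ and $\rho(ST^4S)v=v$. The eigenvalues of $\rho(T)$ are $e(\pm\alpha)$ and the fourth roots of unity. If $4\alpha\in\Z$, then $\rho(T^4)=1$ and the second condition is empty. So $\dim\End(\rho)$ is $1$, $2$ and $3$ in the three cases, and $\rho$ is multiplicity free.

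If $4\alpha\notin\Z$, then $\sigma_{\chi_\alpha}$ is the sum of the two inequivalent extensions $j\mapsto\pm P_2$ of the irreducible representation $\rho$. Both commute with the antilinear involution $v\mapsto P'\bar v$, where $P'$ is the matrix of $(1\,6)(2\,4)(3\,5)$. So they are of real type.

If $4\alpha\in\Z$, then $\rho$ factors through $\langle S,T\mid S^2,(ST)^3,T^4\rangle$, the symmetric group on four letters. All automorphisms of this group are inner and its centre is trivial, so $j$ acts on it as conjugation by an element of square one. All its representations are defined over $\mathbb R$. Hence every constituent of $\rho$ has two inequivalent extensions to $G$, both of real type.

In each case $\sigma_{\chi_\alpha}$ is a sum of $2\dim\End(\rho)$ inequivalent irreducible representations of real type. The assertions follow from Theorems \ref{commutant} and \ref{generic}.
\end{proof}

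\end{document}
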